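\documentclass[a4paper, reqno, 11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Leb}{\mathscr{L}^2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\step}[2]{\par\medskip\noindent\underline{Step #1}\hspace{0.5cm}\emph{#2}\par\nopagebreak\smallskip\noindent}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for vortex-blob solutions]{A short proof that vortex-blob solutions of the 2D Euler equations are Lagrangian and conserve the energy}
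\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciampa, Crippa and Spirito showed that the weak solutions of the 2D Euler equations produced by the vortex-blob method from a compactly supported vorticity in $L^p$ are Lagrangian for $p\geq 1$ and, when their kinetic energy is finite, conserve it for $p>1$ and balance it locally for $p\geq 6/5$. We give a short and self-contained proof of these results. A pointwise inequality for the Biot-Savart kernel replaces the stability theory for flows of rough vector fields, and a fractional moment of the vorticity replaces the Serfati identity.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $v$ and the pressure $P$ of an ideal incompressible fluid filling the plane obey the Euler equations
\begin{equation}\label{eq:eu}
\begin{cases}
\partial_t v+(v\cdot\nabla)v+\nabla P=0,\\
\dive v=0,\\
v(0,\cdot)=v_0,
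\end{cases}
\qquad\text{in }[0,T]\times\R^2.
\end{equation}
The vorticity $\omega=\curl v$ is carried by the fluid and determines the velocity through the Biot-Savart law:
\begin{equation}\label{eq:vort}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=K*\omega,\qquad K(x)=\frac{x^\perp}{2\pi|x|^2},
\end{equation}
where $x^\perp=(-x_2,x_1)$. A smooth solution is \emph{Lagrangian}, meaning that $\omega$ is constant along the flow of $v$. If its energy is finite it is also \emph{conservative}, meaning that $\|v(t)\|_{L^2}$ does not depend on $t$. Whether a weak solution has these properties is a more delicate matter, and we start by recalling what is known.

\medskip

DiPerna and Majda \cite{DPM} studied three ways of constructing weak solutions: smoothing of the initial datum (ES), vanishing viscosity (VV), and the vortex-blob method (VB). For $\omega_0\in L^p$ with $p>1$, the convergence of (VB) to a weak solution is due to Beale \cite{Be}.

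If the vorticity is in $L^p$ with $p\geq2$, every weak solution is Lagrangian \cite{DPL,LMN}. Below this exponent the property was obtained for (ES) in \cite{DPL,BBC} and for (VV) in \cite{CS,CNSS}.

As for the energy, it is shown in \cite{CLNS} that on the torus every weak solution with vorticity in $L^{3/2}$ is conservative, and that $p>1$ is enough for the limits of (ES) and (VV).

\medskip

The corresponding results for (VB) were proved by Ciampa, Crippa and Spirito \cite{CCS}, for the following class of solutions. The method itself is recalled in Section \ref{sec:vb}.

\begin{defn}\label{def:VB}
Let $v_0\in L^2_{\mathrm{loc}}(\R^2)$ have compactly supported vorticity $\omega_0\in L^1(\R^2)$. A weak solution $v$ of \eqref{eq:eu} is a \emph{VB-solution} if, along some sequence $\e\to0$, the vortex-blob velocities $v^\e$ tend to $v$ weakly-$*$ in $L^\infty((0,T);L^2_{\mathrm{loc}}(\R^2))$ and $v^\e(0,\cdot)$ tends to $v_0$ in $L^2_{\mathrm{loc}}(\R^2)$.
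\end{defn}

The two main theorems of \cite{CCS} appear below as Theorem \ref{teo:main1} and Theorem \ref{teo:main2}. The first says that VB-solutions are Lagrangian and renormalized. The second says that they are conservative if $\omega_0\in L^p$, $p>1$, has zero mean, and that they satisfy the local energy balance if $p\geq6/5$.

The original proof relies on the stability theorems for rough flows of \cite{CDL,BC}, hence on maximal functions and, for $p=1$, on singular integrals of $L^1$ functions. It also uses Beale's consistency and time regularity estimates. The convergence of the velocities in $L^2(\R^2)$ is obtained from a version of the Serfati identity \cite{AKLN} and a Gronwall argument, a route also taken in the later papers \cite{CCS2,Ci}. Our proof needs none of these tools. It rests on two observations.

The first is that the classical identity $|K(x)-K(y)|=|x-y|/(2\pi|x||y|)$ bounds the difference quotients of $K*\omega$ by the convolution of $|\omega|$ with a \emph{positive} kernel. The gradient of the velocity never has to be estimated, and the convergence of the flows follows in a few lines, for all $p\geq1$ at once. We insert this bound in the logarithmic functional of Crippa and De Lellis \cite{CDL}. The positive kernel is the one that Champagnat and Jabin \cite{CJ}, building on \cite{J}, apply to $|\nabla b|$ for vector fields $b\in W^{1,1}$; the point here is that it can be applied to the vorticity instead. The splitting of an $L^1$ function into a regular part and a small part is used as in \cite{BC,CJ}.

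The second is that the average displacement of the fluid particles is bounded. By H\"older's inequality, the moment of order $1-1/p$ of the vorticity is then bounded too, and any positive moment prevents the energy from escaping to infinity. Weighted bounds for the Biot-Savart law are standard, see \cite[Appendix B]{GW}, and a second moment plays a similar role for axisymmetric flows in \cite{NS,BCK}.

From \cite{Be,CCS} we keep the idea of comparing the blobs with a passively transported vorticity, the error term $F^\e$, and the final passage to the limit in the energy balance. All the estimates involved are proved below, and only textbook theorems are quoted.

\subsection*{Organization of the paper}
Section \ref{sec:prel} contains the notation, the kernel inequality and the convergence of flows. Section \ref{sec:vb} presents the vortex-blob method and two a priori estimates. The Lagrangian property is proved in Section \ref{sec:lag} and the conservation of the energy in Section \ref{sec:en}.

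\section{Notations and preliminaries}\label{sec:prel}

\subsection{Notations}
We write $L^p_c$ for the compactly supported functions in $L^p=L^p(\R^2)$, $p'$ for the conjugate exponent, $\Leb$ for the Lebesgue measure, $B_R$ for the ball of radius $R$ centred at the origin, and $X_t$ for $X(t,\cdot)$. Convolutions act on the space variable. The Leray projector $\PP$ is the orthogonal projection of $L^2$ onto the divergence-free fields. Constants $C$ never depend on $\e$ or $t$.

Velocities are measured in the Banach space $E=L^1+L^\infty$, with norm
$$
\|f\|_E=\inf\{\|f_1\|_{L^1}+\|f_2\|_{L^\infty}:f=f_1+f_2\}.
$$
If $B$ is a ball and $\Phi:\R^2\to\R^2$ preserves $\Leb$, the definition gives
\begin{equation}\label{eq:E}
\|f*g\|_E\leq\|f\|_E\|g\|_{L^1},\qquad \int_B|f\circ\Phi|\de a\leq C_B\|f\|_E,
\end{equation}
with $C_B=1+\Leb(B)$. Since $K$ is locally integrable and vanishes at infinity, it is a limit in $E$ of functions in $C^\infty_c$. In particular its mollifications converge to it in $E$.

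Besides the theorems of Arzel\`a-Ascoli and Plancherel, we quote the following facts.
\begin{itemize}
\item (Dunford-Pettis) A bounded, uniformly integrable and tight sequence in $L^1$ has a weakly convergent subsequence.
\item (Riesz) If $1\leq q<\infty$, $f_n\to f$ locally in measure and $\|f_n\|_{L^q}\to\|f\|_{L^q}<\infty$, then $f_n\to f$ in $L^q$.
\item (Hausdorff-Young) $\|\hat f\|_{L^{p'}}\leq C\|f\|_{L^p}$ for $1\leq p\leq2$.
\item (See \cite{St}; needed only for the local energy balance) One has $\|K*f\|_{L^3}\leq C\|f\|_{L^{6/5}}$, and the Riesz transforms $\mathcal R_i$ are bounded on $L^{3/2}$.
\end{itemize}

\subsection{Linear transport equation}
The following notions, due to \cite{DPL,Am}, concern the problem
\begin{equation}\label{eq:te}
\partial_tu+b\cdot\nabla u=0,\qquad u(0,\cdot)=u_0\in L^1,
\end{equation}
where $b\in L^1((0,T);L^1_{\mathrm{loc}})$ is divergence-free.

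\begin{defn}\label{def:lag}
A map $X:[0,T]\times\R^2\to\R^2$ is a \emph{regular Lagrangian flow} of $b$ if every $X_t$ preserves $\Leb$ and, for a.e.\ $a$,
\begin{equation}\label{eq:ode}
X_t(a)=a+\int_0^tb(s,X_s(a))\de s\qquad\text{for all }t\in[0,T].
\end{equation}
If moreover every $X_t$ is a.e.\ invertible, $u(t)=u_0\circ X_t^{-1}$ is called a \emph{Lagrangian solution} of \eqref{eq:te}. A function $u$ is a \emph{renormalized solution} if
\begin{equation}\label{eq:ren}
\int_0^T\!\!\int\beta(u)(\partial_t\phi+b\cdot\nabla\phi)\de x\de t+\int\beta(u_0)\phi(0,\cdot)\de x=0
\end{equation}
for all $\phi\in C^\infty_c([0,T)\times\R^2)$ and all bounded $\beta\in C^1(\R)$ vanishing near $0$.
\end{defn}

Lagrangian solutions are renormalized. Indeed, the substitution $x=X_t(a)$ turns the first term of \eqref{eq:ren} into
$$
\int\beta(u_0(a))\int_0^T\frac{\mathrm{d}}{\mathrm{d}t}\big[\phi(t,X_t(a))\big]\de t\de a=-\int\beta(u_0)\phi(0,\cdot)\de a.
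$$

Our only tool for dealing with rough flows is the next inequality.

\begin{lem}\label{lem:K}
For $\lambda>0$ set $k_\lambda(x)=|x|^{-1}(\lambda+|x|)^{-1}$. Then, for $x,y\neq0$,
$$
\frac{|K(x)-K(y)|}{\lambda+|x-y|}\leq k_\lambda(x)+k_\lambda(y),\qquad\text{and}\qquad\|k_\lambda\|_E\leq1+2\pi\log(1+1/\lambda).
$$
\end{lem}

\begin{proof}
Expanding the square shows that
\begin{equation}\label{eq:Kid}
|K(x)-K(y)|=\frac{|x-y|}{2\pi|x||y|}.
\end{equation}
We may assume $|x|\leq|y|$, so that $|x-y|\leq2|y|$. As $r\mapsto r/(\lambda+r)$ is increasing,
$$
\frac{|K(x)-K(y)|}{\lambda+|x-y|}\leq\frac{1}{2\pi|x||y|}\,\frac{2|y|}{\lambda+2|y|}\leq k_\lambda(x).
$$
Finally, $\int_{B_1}k_\lambda=2\pi\log(1+1/\lambda)$ and $k_\lambda\leq1$ outside $B_1$.
\end{proof}

We deduce from it the special case of the stability theorem of \cite{BC} that we need.

\begin{prop}\label{prop:stab}
Let $b\in C([0,T];E)$ satisfy $b(t)=K*w(t)$ for a.e.\ $t$, where $w\in L^1((0,T)\times\R^2)$. Let $b^n$ be continuous divergence-free fields, each of them bounded and Lipschitz in $x$ uniformly in $t$, with flows $X^n$. Assume that
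$$
e_n:=\sup_{t\in[0,T]}\|b^n(t)-b(t)\|_E\to0.
$$
Then $b$ has an a.e.\ invertible regular Lagrangian flow $X$, and
\begin{equation}\label{eq:comp}
f\circ(X^n_t)^{-1}\to f\circ X_t^{-1}\qquad\text{in }L^q
\end{equation}
for all $t\in[0,T]$, $1\leq q<\infty$ and $f\in L^q$.
\end{prop}

\begin{proof}
Fix a ball $B$ and $\eta>0$. Write $w=w'+w''$, with $w'\in C^\infty_c((0,T)\times\R^2)$ and $\|w''\|_{L^1((0,T)\times\R^2)}\leq\eta$. The field $b'=K*w'$ is bounded and Lipschitz in $x$, with a constant $L$ depending on $\eta$.

\step{1}{The flows converge.}
Let $\lambda>0$ and $g=k_\lambda*|w''|$. By Lemma \ref{lem:K},
$$
|b(t,x)-b(t,y)|\leq(\lambda+|x-y|)\big(L+g(t,x)+g(t,y)\big)
$$
whenever $(t,x)$ and $(t,y)$ lie outside a fixed null set. The flows preserve $\Leb$, so $(t,X^n_t(a))$ avoids this set for a.e.\ $(t,a)$. With $G^n=g+|b^n-b|/\lambda$ we obtain, almost everywhere,
$$
\partial_t\log\Big(1+\frac{|X^n_t-X^m_t|}{\lambda}\Big)\leq\frac{|b^n(t,X^n_t)-b^m(t,X^m_t)|}{\lambda+|X^n_t-X^m_t|}\leq L+G^n(t,X^n_t)+G^m(t,X^m_t).
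$$
Set $D_{n,m}(a)=\max_t|X^n_t(a)-X^m_t(a)|$. Integrating in $t$ and $a$ and using \eqref{eq:E},
$$
\int_B\log\Big(1+\frac{D_{n,m}}{\lambda}\Big)\de a\leq C_B\Big(TL+2\eta\|k_\lambda\|_E+\frac{T(e_n+e_m)}{\lambda}\Big).
$$
Chebyshev's inequality gives, for every $r>0$,
$$
\limsup_{n,m\to\infty}\Leb\big(B\cap\{D_{n,m}>r\}\big)\leq C_B\,\frac{TL+2\eta\big(1+2\pi\log(1+1/\lambda)\big)}{\log(1+r/\lambda)}.
$$
The right-hand side tends to $4\pi C_B\eta$ as $\lambda\to0$, and $\eta$ is arbitrary. Thus the maps $a\mapsto X^n(\cdot,a)\in C([0,T];\R^2)$ form a Cauchy sequence locally in measure. We call $X$ the limit.

\step{2}{The limit is invertible and preserves the measure.}
Fix $t$. The map $Z^n_t=(X^n_t)^{-1}$ is the flow at time $t$ of the field $(s,x)\mapsto-b^n(t-s,x)$, to which Step 1 applies. Hence $Z^n_t$ converges locally in measure to a map $Z_t$. For $\phi,\psi\in C_c(\R^2)$, dominated convergence lets us pass to the limit in
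$$
\int\phi(a)\psi(X^n_t(a))\de a=\int\phi(Z^n_t(x))\psi(x)\de x.
$$
Therefore the Radon measures $(\mathrm{id},X_t)_\#\Leb$ and $(Z_t,\mathrm{id})_\#\Leb$ on $\R^2\times\R^2$ are equal. Comparing their marginals, we see that $X_t$ and $Z_t$ preserve $\Leb$. Since this measure is concentrated on both graphs, $Z_t\circ X_t=X_t\circ Z_t=\mathrm{id}$ a.e.

If $f\in C_c(\R^2)$, then $f\circ Z^n_t\to f\circ Z_t$ locally in measure, and all these functions have the same $L^q$ norm. This gives \eqref{eq:comp} by Riesz's theorem. The general case follows by density, because the compositions are isometries of $L^q$.

\step{3}{The limit is a flow of $b$.}
By \eqref{eq:E} and Step 2,
\begin{align*}
\int_0^T\!\!\int_B|b^n(t,X^n_t)-b(t,X_t)|\de a\de t\leq{}&C_B\big(Te_n+2\eta\|K\|_E\big)\\
&+\int_0^T\!\!\int_B|b'(t,X^n_t)-b'(t,X_t)|\de a\de t.
\end{align*}
The last integral tends to $0$ by dominated convergence. As $\eta$ is arbitrary, the left-hand side tends to $0$, and \eqref{eq:ode} follows from the same equation for $X^n$.
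\end{proof}

\section{The vortex blob method}\label{sec:vb}

\subsection{Description of the method}
Let $\omega_0\in L^p_c$ with $1\leq p\leq\infty$. From now on $B$ is a fixed ball containing every point within distance $1$ of the support of $\omega_0$. Take nonnegative $j,\varphi\in C^\infty_c(B_1)$ with integral $1$, and write $j_\delta=\delta^{-2}j(\cdot/\delta)$, $\varphi_\e=\e^{-2}\varphi(\cdot/\e)$ and $K_\e=K*\varphi_\e$.

The method depends on the blob size $\e$, on a smoothing scale $\delta=\delta(\e)$ and on a mesh size $h=h(\e)$, all in $(0,1)$. Tile the plane by squares $Q_i$ of side $h$ with centres $\alpha_i\in h\Z^2$, and set
$$
\omega_0^\e=j_\delta*\omega_0,\qquad\Gamma_i=\int_{Q_i}\omega_0^\e\de a.
$$
Finitely many $\Gamma_i$ are nonzero, and $\sum_i|\Gamma_i|\leq\|\omega_0\|_{L^1}$. The approximate solution is defined by
\begin{equation}\label{eq:vb}
\begin{gathered}
\omega^\e(t,x)=\sum_i\Gamma_i\,\varphi_\e(x-x_i(t)),\qquad v^\e=K*\omega^\e,\\
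\dot x_i(t)=v^\e(t,x_i(t)),\qquad x_i(0)=\alpha_i.
\end{gathered}
\end{equation}
The kernel $K_\e=\e^{-1}(K*\varphi)(\cdot/\e)$ is smooth, bounded and Lipschitz, so this system has a unique global solution, and
\begin{equation}\label{eq:lip}
\|v^\e(t)\|_E\leq\|K\|_E\|\omega_0\|_{L^1},\qquad\Lip(v^\e(t))\leq\e^{-2}\Lip(K*\varphi)\|\omega_0\|_{L^1}.
\end{equation}
We always assume that
\begin{equation}\label{eq:h}
\delta(\e)\to0,\qquad h(\e)\leq C\e^4\exp(-C_0\e^{-2}),
\end{equation}
where $C_0=T\Lip(K*\varphi)\|\omega_0\|_{L^1}$. For the results on the energy we also assume that
\begin{equation}\label{eq:delta}
\delta(\e)\geq\e^{1/4}.
\end{equation}
This covers the choices made in \cite{CCS}, where $\delta=\e^\sigma$ with $0<\sigma<1/4$ or $0<\sigma<1/7$, and $h$ is as in \eqref{eq:h}, possibly with $\e^6$ in place of $\e^4$. For such $\delta$ the value of $C_0>0$ is immaterial, see Remark \ref{rem:C0}.

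Let $X^\e$ be the flow of the divergence-free field $v^\e$, and let $Z^\e_t=(X^\e_t)^{-1}$. Denote by $\hat a$ the centre of the square containing $a$. Since $x_i(t)=X^\e_t(\alpha_i)$, we have $\omega^\e(t)=S^\e_t\omega_0^\e$, where
$$
S^\e_tf(x)=\int_B\varphi_\e\big(x-X^\e_t(\hat a)\big)f(a)\de a.
$$
We will compare $\omega^\e$ with $\bar\omega^\e(t)=\omega_0\circ Z^\e_t$, which is a rearrangement of $\omega_0$.

\subsection{A priori estimates}
The first lemma controls the trajectories and the effect of the discretization. Estimate \eqref{eq:S} is the comparison of \cite{Be,CCS}.

\begin{lem}\label{lem:est}
For $s,t\in[0,T]$ and $a\in\R^2$,
\begin{gather}
\int_B|X^\e_t-X^\e_s|\de a\leq C|t-s|,\qquad\int_B|X^\e_t|\de a\leq C,\label{eq:disp}\\
|X^\e_t(\hat a)-X^\e_t(a)|\leq C\e^4.\label{eq:close}
\end{gather}
Moreover, for $1\leq q\leq\infty$ and $f\in L^1$ supported in $B$,
\begin{equation}\label{eq:S}
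\|S^\e_tf-\varphi_\e*(f\circ Z^\e_t)\|_{L^q}\leq C\e\|f\|_{L^1}.
\end{equation}
In particular, for every finite $q\in[1,p]$,
\begin{equation}\label{eq:cmp}
\sup_{t\in[0,T]}\|\omega^\e(t)-\varphi_\e*\bar\omega^\e(t)\|_{L^q}\leq C\e+\|\omega_0^\e-\omega_0\|_{L^q}\to0.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:E} and \eqref{eq:lip}, $\int_B|\partial_tX^\e_t|\de a\leq C_B\|v^\e(t)\|_E\leq C$, which gives \eqref{eq:disp}. By \eqref{eq:lip} and Gronwall's lemma, $\Lip(X^\e_t)\leq\exp(C_0\e^{-2})$. Since $|\hat a-a|\leq h$, \eqref{eq:close} follows from \eqref{eq:h}. The function in \eqref{eq:S} equals
$$
\int_B\big[\varphi_\e(\cdot-X^\e_t(\hat a))-\varphi_\e(\cdot-X^\e_t(a))\big]f(a)\de a,
$$
and the bracket has $L^q$ norm at most $C\e^4\|\nabla\varphi_\e\|_{L^q}\leq C\e$. Minkowski's inequality proves \eqref{eq:S}, and the choice $f=\omega_0^\e$ yields \eqref{eq:cmp}.
\end{proof}

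The second lemma, needed only in Section \ref{sec:en}, is a form of Beale's consistency estimate. Set
$$
F^\e(t,x)=\sum_i\Gamma_i\big[v^\e(t,x)-v^\e(t,x_i(t))\big]\varphi_\e(x-x_i(t)),\qquad P^\e=\sum_{k,l}\mathcal R_k\mathcal R_l(v^\e_kv^\e_l).
$$

\begin{lem}\label{lem:F}
The approximate velocity satisfies
\begin{align}
\partial_tv^\e&=\PP\big(F^\e-\omega^\e v^\e\big)^\perp\label{eq:rot}\\
&=-\dive(v^\e\otimes v^\e)-\nabla P^\e+\PP(F^\e)^\perp.\label{eq:mom}
\end{align}
If \eqref{eq:delta} holds, then $\|F^\e(t)\|_{L^2}\leq C\e^{1/16}$.
\end{lem}

\begin{proof}
Differentiating \eqref{eq:vb} gives $\partial_t\omega^\e=\dive(F^\e-\omega^\e v^\e)$. For a field $G\in C^\infty_c$ we have $K*\dive G=K*\curl(G^\perp)=\PP(G^\perp)$, and \eqref{eq:rot} follows. To obtain \eqref{eq:mom}, apply $\PP$ to the identity
$$
\omega^\e(v^\e)^\perp=\dive(v^\e\otimes v^\e)-\tfrac12\nabla|v^\e|^2,
$$
noting that $v^\e\otimes v^\e\in H^1$.

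Now let $\rho=S^\e_t|\omega_0^\e|$, so that $|\omega^\e(t)|\leq\rho$. By \eqref{eq:S} and Young's inequality,
$$
\|\rho\|_{L^q}\leq\|\omega_0^\e\|_{L^q}+C\e\leq C\delta^{-2+2/q}.
$$
By \eqref{eq:Kid} and scaling, $\|K(x-\cdot)-K(y-\cdot)\|_{L^{8/7}}=C|x-y|^{3/4}$. H\"older's inequality then gives
$$
|v^\e(t,x)-v^\e(t,y)|\leq C|x-y|^{3/4}\|\rho\|_{L^8}\leq C|x-y|^{3/4}\delta^{-7/4}.
$$
Since $\varphi_\e$ is supported in $B_\e$, we get $|F^\e(t)|\leq C\e^{3/4}\delta^{-7/4}\rho$. Hence $\|F^\e(t)\|_{L^2}\leq C\e^{3/4}\delta^{-11/4}\leq C\e^{1/16}$.
\end{proof}

\begin{rem}\label{rem:C0}
Under \eqref{eq:delta}, any $C_0>0$ is admissible in \eqref{eq:h}. The mesh size enters only through \eqref{eq:close}, so it suffices to show that $he^{\ell(T)}\leq\e^4$ for small $\e$, where $\ell(t)=\int_0^t\Lip(v^\e(s))\de s$. As long as $he^{\ell(t)}\leq\e^4$, the proof of \eqref{eq:S} with $\nabla\varphi_\e$ in place of $\varphi_\e$ gives
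$$
\|\nabla\omega^\e(t)\|_{L^1}+\|\nabla\omega^\e(t)\|_{L^\infty}\leq C+C\e^{-1}\delta^{-2}\leq C\e^{-3/2}.
$$
Since $K\in E$, it follows that $\ell(t)\leq C\e^{-3/2}$, and so $he^{\ell(t)}\leq\e^4/2$ for small $\e$. By continuity the bound persists up to time $T$.
\end{rem}

\section{Convergence to Lagrangian solutions}\label{sec:lag}

In the rest of the paper $v$ is a VB-solution and $\e$ runs through the sequence of Definition \ref{def:VB}. We first check the hypotheses of Proposition \ref{prop:stab}.

\begin{lem}\label{lem:conv}
After modifying $v$ on a null set of times, $v^\e\to v$ in $C([0,T];E)$. Moreover, there is $w\in L^1((0,T)\times\R^2)$ such that $v(t)=K*w(t)$ for a.e.\ $t$.
\end{lem}

\begin{proof}
By \eqref{eq:E} and \eqref{eq:cmp},
\begin{equation}\label{eq:vbar}
v^\e-K*\bar\omega^\e=K*(\omega^\e-\varphi_\e*\bar\omega^\e)+(K_\e-K)*\bar\omega^\e\to0
\end{equation}
in $E$, uniformly in $t$. By \eqref{eq:disp} and Chebyshev's inequality,
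\begin{equation}\label{eq:tail}
\Leb\big(\{a\in B:|X^\e_t(a)|\geq R\}\big)\leq C/R.
\end{equation}

\step{1}{Convergence of the velocity.}
Given $\eta>0$, choose $K'\in C^\infty_c$ with $\|K-K'\|_E\leq\eta$, and a bounded $f$ with $|f|\leq|\omega_0|$ and $\|\omega_0-f\|_{L^1}\leq\eta$. The fields
$$
u^\e(t,x)=K'*(f\circ Z^\e_t)(x)=\int_BK'(x-X^\e_t(a))f(a)\de a
$$
satisfy $\|K*\bar\omega^\e(t)-u^\e(t)\|_E\leq(\|K\|_E+\|\omega_0\|_{L^1})\eta$. Uniformly in $\e$, they are bounded, Lipschitz in $(t,x)$ by \eqref{eq:disp}, and vanishing as $|x|\to\infty$ by \eqref{eq:tail}. By the Arzel\`a-Ascoli theorem they are precompact for the uniform norm on $[0,T]\times\R^2$, hence in $C([0,T];E)$. Since $\eta$ is arbitrary, \eqref{eq:vbar} shows that the sequence $v^\e$ is totally bounded in $C([0,T];E)$. Its only possible limit point is $v$.

\step{2}{The limit has integrable vorticity.}
For a Borel set $A\subset(0,T)\times\R^2$, let $A^\e=\{(t,a):a\in B,\ (t,X^\e_t(a))\in A\}$. Then
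$$
\iint_A|\bar\omega^\e|\de x\de t=\iint_{A^\e}|\omega_0(a)|\de a\de t.
$$
The measure of $A^\e$ is at most that of $A$. By \eqref{eq:tail}, it is at most $CT/R$ when $A=(0,T)\times(\R^2\setminus B_R)$. So $\bar\omega^\e$ is bounded, uniformly integrable and tight, and a subsequence converges weakly in $L^1((0,T)\times\R^2)$ to some $w$. Since $K*\phi$ is bounded for every test function $\phi$, along this subsequence $K*\bar\omega^\e\to K*w$ in distributions. Thus $v=K*w$ by \eqref{eq:vbar}.
\end{proof}

The first main theorem follows.

\begin{thm}\label{teo:main1}
Let $v$ be a VB-solution with $\omega_0\in L^p_c$, $1\leq p\leq\infty$. Then $v$ has an a.e.\ invertible regular Lagrangian flow $X$, and
$$
v(t)=K*\omega(t),\qquad\omega(t)=\omega_0\circ X_t^{-1}\qquad\text{for all }t\in[0,T].
$$
Thus $\omega$ is a Lagrangian and renormalized solution of \eqref{eq:vort}. Moreover, for every finite $q\in[1,p]$, $\omega^\e(t)$ is bounded in $L^q$ uniformly in $\e$ and $t$, and $\omega^\e(t)\to\omega(t)$ in $L^q$ for all $t$.
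\end{thm}

\begin{proof}
By Lemma \ref{lem:conv}, Proposition \ref{prop:stab} applies to the fields $v^\e$ and $v$. It provides the flow $X$ and shows that $\bar\omega^\e(t)\to\omega(t):=\omega_0\circ X_t^{-1}$ in $L^q$. Then $\varphi_\e*\bar\omega^\e(t)\to\omega(t)$ in $L^q$ as well, and \eqref{eq:cmp} gives both the convergence and the uniform bound for $\omega^\e(t)$. Taking $q=1$ we find $v^\e(t)\to K*\omega(t)$ in $E$, so that $v(t)=K*\omega(t)$. The renormalization property was checked after Definition \ref{def:lag}.
\end{proof}

\section{Conservation of the energy}\label{sec:en}

\begin{defn}
A weak solution $v$ of \eqref{eq:eu} is \emph{conservative} if it belongs to $C([0,T];L^2)$ and $\|v(t)\|_{L^2}=\|v_0\|_{L^2}$ for all $t\in[0,T]$.
\end{defn}

To have finite energy we require, as in \cite{CCS}, that
\begin{equation}\label{eq:zero}
\int_{\R^2}\omega_0\de x=0.
\end{equation}
For a vorticity with zero mean, the energy at low frequencies is controlled by any positive moment.

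\begin{lem}\label{lem:weight}
Let $1<p<2$ and $0<\theta\leq1$. If $f\in L^1\cap L^p$ has zero mean, then
$$
\|K*f\|_{L^2}\leq C\Big(\|f\|_{L^p}+\int|x|^\theta|f|\de x\Big).
$$
\end{lem}

\begin{proof}
The Fourier transform of $K*f$ has modulus $|\hat f(\xi)|/|\xi|$. Since $f$ has zero mean,
$$
|\hat f(\xi)|\leq\int|e^{-ix\cdot\xi}-1||f|\de x\leq2|\xi|^\theta\int|x|^\theta|f|\de x,
$$
and $|\xi|^{\theta-1}\in L^2(B_1)$. Outside $B_1$ we use H\"older's inequality: there $\|\hat f\|_{L^{p'}}\leq C\|f\|_{L^p}$, while $|\xi|^{-1}\in L^r(\R^2\setminus B_1)$ for the exponent $r>2$ given by $1/r+1/p'=1/2$. Plancherel's theorem concludes the proof.
\end{proof}

\begin{lem}\label{lem:L2}
Let $\omega_0\in L^p_c$, $p>1$, satisfy \eqref{eq:zero}. Then $v^\e(t)$ is bounded in $L^2$ uniformly in $\e$ and $t$, and $v^\e(t)\to v(t)$ in $L^2$ for all $t\in[0,T]$.
\end{lem}

\begin{proof}
Since $\omega_0$ has compact support, we may assume $p<2$. Let $2\theta=1/p'$. By \eqref{eq:close}, $|x|\leq|X^\e_t(a)|+C$ on the support of $\varphi_\e(\cdot-X^\e_t(\hat a))$. Hence H\"older's inequality and \eqref{eq:disp} give
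\begin{align*}
\int|x|^{2\theta}|\omega^\e(t)|\de x&\leq\int_B\big(|X^\e_t|+C\big)^{1/p'}|\omega_0^\e|\de a\\
&\leq\Big(\int_B\big(|X^\e_t|+C\big)\de a\Big)^{1/p'}\|\omega_0\|_{L^p}\leq C.
\end{align*}
By Fatou's lemma $\omega(t)$ satisfies the same bound. Both $\omega^\e(t)$ and $\omega(t)$ have zero mean, so Lemma \ref{lem:weight} bounds $v^\e(t)$ in $L^2$. Together with the Cauchy-Schwarz inequality, it also gives
$$
\|v^\e(t)-v(t)\|_{L^2}\leq C\|\omega^\e(t)-\omega(t)\|_{L^p}+C\|\omega^\e(t)-\omega(t)\|_{L^1}^{1/2},
$$
which tends to $0$ by Theorem \ref{teo:main1}.
\end{proof}

We come to the second main theorem.

\begin{thm}\label{teo:main2}
Let $v$ be a VB-solution with $\omega_0\in L^p_c$, $p>1$, and let $\delta$ satisfy \eqref{eq:delta}. If \eqref{eq:zero} holds, then $v$ is conservative. If $p\geq6/5$, with or without \eqref{eq:zero}, then
\begin{equation}\label{eq:balance}
\partial_t\frac{|v|^2}{2}+\dive\Big(v\Big(\frac{|v|^2}{2}+P\Big)\Big)=0\qquad\text{in }\mathcal D'((0,T)\times\R^2),
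\end{equation}
where $P=\sum_{k,l}\mathcal R_k\mathcal R_l(v_kv_l)$ is the pressure of $v$.
\end{thm}

\begin{proof}
We treat the two assertions separately.

\step{1}{The local balance.}
Let $p\geq6/5$. By Theorem \ref{teo:main1} with $q=6/5$, for every $t$ we have $v^\e(t)\to v(t)$ in $L^3$, and hence $P^\e(t)\to P(t)$ in $L^{3/2}$, with bounds uniform in $t$. By dominated convergence, these limits also hold in $L^3$ and $L^{3/2}$ of $(0,T)\times\R^2$. Letting $\e\to0$ in \eqref{eq:mom} shows that $P$ is the pressure of $v$. The scalar product of \eqref{eq:mom} with $v^\e$ reads
$$
\partial_t\frac{|v^\e|^2}{2}+\dive\Big(v^\e\Big(\frac{|v^\e|^2}{2}+P^\e\Big)\Big)=v^\e\cdot\PP(F^\e)^\perp.
$$
The left-hand side converges in distributions to that of \eqref{eq:balance}. By Lemma \ref{lem:F}, the $L^{6/5}$ norm of the right-hand side is at most $\|v^\e(t)\|_{L^3}\|F^\e(t)\|_{L^2}\leq C\e^{1/16}$.

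\step{2}{The total energy.}
Assume \eqref{eq:zero}. By Lemma \ref{lem:L2} and \eqref{eq:rot}, $v^\e\in C^1([0,T];L^2)$. Since $\PP v^\e=v^\e$ and $v^\e\cdot(v^\e)^\perp=0$,
$$
\Big|\frac{\mathrm{d}}{\mathrm{d}t}\|v^\e(t)\|_{L^2}^2\Big|=2\Big|\int v^\e\cdot(F^\e)^\perp\de x\Big|\leq C\e^{1/16}.
$$
We integrate in time and let $\e\to0$. Lemma \ref{lem:L2} gives $\|v(t)\|_{L^2}=\|v(0)\|_{L^2}$ for all $t$, and $v(0)=v_0$ by Definition \ref{def:VB}. Finally, $v$ is continuous with values in $E$ and bounded in $L^2$, so it is weakly continuous in $L^2$. Its norm being constant, it is strongly continuous.
\end{proof}

\subsection*{Concluding remarks}
The argument also recovers the convergence $v^\e\to v$ in $C([0,T];L^2)$ proved in \cite{CCS}. Indeed, if $t_\e\to t$, then $v^\e(t_\e)$ tends to $v(t)$ weakly in $L^2$ by Lemmas \ref{lem:conv} and \ref{lem:L2}, and the norms converge by Step 2 above.

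The exponent $p>1$ is needed only in Section \ref{sec:en}. We have not treated the extension of energy conservation to vorticities in $L(\log L)^\alpha$, $\alpha>1/2$, which is due to Ciampa \cite{Ci}.

\end{document}
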